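\documentclass{amsart}
\usepackage{amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title[Phase and soliton resolution]{A phase criterion for soliton resolution for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is about large solutions of
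\begin{equation*}\tag{CP}
i\partial_tu+\Delta u+|u|^{\frac4{N-2}}u=0,\qquad u|_{t=0}=u_0\in\dot H^1(\RR^N),\qquad N\ge3 .
\end{equation*}
With $2^*=\frac{2N}{N-2}$, the conserved energy is $E(u)=\int\frac12|\nabla u|^2-\frac1{2^*}|u|^{2^*}$. Let
\[
W(x)=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\frac{N-2}2},\qquad W_\lambda(x)=\lambda^{-\frac{N-2}2}W(x/\lambda).
\]
We call the stationary solutions $e^{i\theta}W_\lambda(x-x_0)$ \emph{ground states}.

Kenig and Merle \cite{KM} proved, for $N=3,4,5$, that radial solutions with $E(u_0)<E(W)$ and $\|\nabla u_0\|_2<\|\nabla W\|_2$ are global and scatter. The result without symmetry is due to Killip and Visan \cite{KV} for $N\ge5$, to Dodson \cite{D} for $N=4$, and to Su and Zhao \cite{SZ} for $N=3$. Duyckaerts and Merle \cite{DM} studied radial solutions with energy $E(W)$, and Nakanishi and Roy \cite{NR} those with slightly larger energy. Above the threshold there are bounded solutions that carry one bubble of varying scale (Ortoleva and Perelman \cite{OP}, Schmid \cite{S}, Kim \cite{K2}) or two bubbles (Jendrej \cite{J}; Jendrej, Li and Xu \cite{JLX}).

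The soliton resolution conjecture says that all bounded radial solutions are of this type. Let $T_+$ be the maximal time of existence. Put $\tau(t)=T_+-t$ if $T_+<\infty$, and $\tau(t)=t$ otherwise. The prediction is that, for some $u_+\in\dot H^1$ and $J\ge0$, as $t\to T_+$,
\begin{equation}\label{res}
\begin{gathered}
u(t)=e^{it\Delta}u_++\sum_{j=1}^Je^{i\theta_j(t)}W_{\lambda_j(t)}+o_{\dot H^1}(1),\\
\lambda_1(t)\ll\dots\ll\lambda_J(t)\ll\sqrt{\tau(t)} .
\end{gathered}
\end{equation}
For the radial energy-critical wave equation this is a theorem; see Duyckaerts, Kenig and Merle \cite{DKM1}, \cite{DKM3} and Jendrej and Lawrie \cite{JL}. For (CP), a profile with the compactness property is extracted in \cite{DKM2}, but it is not identified. The obstacle is the virial identity. For the wave equation it controls $\int|\partial_tu|^2$. For (CP) it produces $\int|\nabla u|^2-|u|^{2^*}$, which has no sign once $\int|u|^{2^*}$ exceeds $\int W^{2^*}$.

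We prove that the threshold needs to be imposed only where the values of $u$ lie outside one quadrant of the complex plane. The rest of the solution may be arbitrarily large, and scattering is then replaced by \eqref{res}. Write $\Gamma_\alpha=\{re^{i\theta}:r\ge0,\ \alpha\le\theta\le\alpha+\frac\pi2\}$. Our first result (Corollaries \ref{corA} and \ref{corB}) is the following.

\begin{theorem}\label{thm1}
Let $N\ge3$ and let $u$ be a radial solution of {\rm(CP)}, bounded in $\dot H^1$ on $[0,T_+)$. Assume that
\begin{equation}\label{hyp}
\limsup_{t\to T_+}\int_{\{|x|^2\le\tau(t),\ u(t,x)\notin\Gamma_{\alpha(t)}\}}|u(t,x)|^{2^*}dx<\int W^{2^*}
\end{equation}
for some $C^1$ function $\alpha$ with $|\alpha'|\le C/\tau$ (for instance, a constant). If $N\ge5$, then \eqref{res} holds. If $N=3,4$, then \eqref{res} holds as $t\to T_+$ outside a set of times of density zero.
\end{theorem}

Density is measured in the intervals $\{t:\rho\le\tau(t)\le2\rho\}$. Condition \eqref{hyp} holds for all scattering solutions, and for one-bubble solutions whose phase is a multiple of $\log\tau$.

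For $N\ge5$ we obtain a necessary and sufficient condition, in which each bubble has its own sector. A \emph{sector} is a set $\{re^{i\theta}:r\ge0,\ \theta_1\le\theta\le\theta_2\}$ with $0<\theta_2-\theta_1<2\pi$. A \emph{limit solution} of $u$ is a weak limit $U$, on $\RR\times\RR^N$, of
\begin{equation}\label{zoom}
u_n(t,x)=\lambda_n^{\frac{N-2}2}u(t_n+\lambda_n^2t,\lambda_nx),\qquad t_n\to T_+,\quad \lambda_n^2/\tau(t_n)\to0 .
\end{equation}
We call $U$ \emph{confined} if it satisfies at least one of the following:
\begin{enumerate}[(a)]
\item $\sup_t\int_{\{U(t)\notin\Gamma_\alpha\}}|U(t)|^{2^*}<\int W^{2^*}$ for some $\alpha\in\RR$;
\item all values of $U$ lie in some sector, whose opening may be arbitrarily close to $2\pi$.
\end{enumerate}

\begin{theorem}\label{thm2}
Let $N\ge5$ and let $u$ be a radial solution of {\rm(CP)}, bounded in $\dot H^1$ on $[0,T_+)$. Then \eqref{res} holds if and only if every limit solution of $u$ is confined.
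\end{theorem}

We also extend the rigidity theorem of \cite{KM} to solutions of any size that satisfy (a), without radial symmetry (Corollary \ref{corC}).

These results fall short of the full conjecture. Like boundedness, confinement is an a priori condition on the solution, and we do not derive it from the data. For $N=3,4$ we also do not remove the exceptional times. What Theorem \ref{thm2} shows is that, for $N\ge5$, a radial counterexample must contain a bubble whose phase visits every direction. Without symmetry, a resolution with finitely many fixed profiles can fail (Chung and Han \cite{CH}).

The main new tool is a monotonicity formula (section 3). Formally, if $u=|u|e^{i\theta}$, then
\begin{equation}\label{formal}
\frac d{dt}\int|u|^2\Big(\frac12x\cdot\nabla\theta+\theta\Big)=2\int|u|^2|\nabla\theta|^2 .
\end{equation}
The non-linear term cancels precisely because it is energy-critical. As $\theta$ is not single valued, we replace the second $\theta$ by a periodic function $\gamma(\theta)$. There is a choice of $\gamma$ for which the resulting error is the quadratic form of $-\Delta-|u|^{4/(N-2)}$, evaluated at the distance from $u$ to a quadrant. The sharp Sobolev inequality then gives it a sign. In section 4 we extract the radiation, show that limit solutions do not radiate, and exclude a loss of energy between the bubbles. In section 5 we classify confined non-radiative solutions.

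The variables $(|u|^2,\theta)$ go back to Madelung \cite{M}. Kim \cite{K1} recently used them, with a different virial identity, to exclude embedded eigenvalues of linearized operators. Averaging a virial identity to select good times is modeled on the wave equation; see Jia and Kenig \cite{JK}. The splitting into incoming and outgoing waves is classical; see Perry \cite{P} and Tao \cite{T}. Finiteness of the mass for $N\ge5$ was proved for almost periodic solutions in \cite{KV}, and Proposition \ref{decay} is a version of this without compactness.

\section{A review of the Cauchy problem and weak solutions}

By \cite{CW} (see also \cite{KM}, \cite{TV}), (CP) has a unique maximal solution in $C([0,T_+);\dot H^1)$ with locally finite Strichartz norms. It conserves the energy, and $T_+$ is bounded below on compact sets of data.

Set $k=\frac{N-2}2$, $p=\frac{N+2}{N-2}$, $f(z)=|z|^{p-1}z$, $\jb x=(1+|x|^2)^{1/2}$ and $g^{(\lambda)}(x)=\lambda^kg(\lambda x)$. Fix a smooth radial $\chi$ with $1_{|x|\le1}\le\chi\le1_{|x|\le2}$. Let $\chi_R=\chi(\cdot/R)$ and
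\[
B_R(g)=\int_{R\le|x|\le2R}|\nabla g|^2+\frac{|g|^2}{|x|^2}+|g|^{2^*}.
\]
For radial $g$ and $A_j=\{2^{j-1}\le|x|\le2^{j+1}\}$, $j\in\mathbb Z$, put
\[
e_j(g)^2=\int_{A_j}|\nabla g|^2+\frac{|g|^2}{|x|^2},\qquad s_j(g)=\sup_{A_j}|x|^k|g|,\qquad \omega_j(g)=s_j(g)^{p-1}e_j(g).
\]
The one-dimensional Sobolev inequality and Hardy's inequality give
\begin{equation}\label{rad}
s_j\le Ce_j,\qquad\sum_je_j^2\le C\|\nabla g\|_2^2,\qquad\int|g|^{2^*}\le C\sup_js_j^{p-1}\,\|\nabla g\|_2^2 .
\end{equation}
Bounded sets of radial functions in $\dot H^1$ are equicontinuous on each annulus. Constants may depend on $N$ and on the $\dot H^1$ bound of the functions involved.

\begin{defn}
A \emph{weak solution} on an interval $I$ is a bounded, weakly continuous map $u:I\to\dot H^1$ that satisfies $i\partial_tu+\Delta u+f(u)=0$ in distributions.
\end{defn}

For a weak solution, $f(u)$ and $\partial_tu$ are bounded in $\dot H^{-1}$. Hence Duhamel's formula holds, and $\|u(t)-u(s)\|_2\le C|t-s|^{1/2}$. The theorems of Rellich and Arzel\`a--Ascoli now give the following.

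\begin{lemma}\label{comp}
Let $u_n$ be uniformly bounded weak solutions, defined on each compact subinterval of $I$ for large $n$. Then a subsequence converges in $C_{\rm loc}(I;L^2_{\rm loc})$ to a weak solution $U$, with $u_n(t)\wto U(t)$ in $\dot H^1$ for every $t$. In the radial case the convergence is locally uniform on $I\times(\RR^N\setminus\{0\})$.
\end{lemma}

Convergence of weak solutions, including that in \eqref{zoom}, always has this meaning.

Where $u\ne0$ we write
\[
u=|u|e^{i\theta},\qquad\nabla u=e^{i\theta}(X+iY),\qquad X=\nabla|u|,\quad Y=\frac{\im(\bar u\nabla u)}{|u|}.
\]
Where $u=0$ we set $X=Y=0$; recall that $\nabla u=0$ a.e.\ on that set. We only use $\theta$ modulo $2\pi$. Differential identities and inequalities are understood in integrated form.

\begin{lemma}\label{ident}
Let $u$ be a weak solution.
\begin{enumerate}[i)]
\item If $\gamma\in C^2(\RR)$ is real and $2\pi$-periodic, and $\zeta\in C_0^\infty(\RR^N)$ is real, then
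\begin{align*}
\frac d{dt}\int\zeta|u|^2\gamma(\theta)={}&\int\zeta\Big[\gamma'\big(|Y|^2-|X|^2+|u|^{2^*}\big)-\gamma''X\cdot Y\Big]\\
&+\int|u|\,\nabla\zeta\cdot(2\gamma Y-\gamma'X).
\end{align*}
\item Suppose that $u$ is radial, or is a solution of {\rm(CP)}. If $\phi$ is real, smooth and radial, and $\nabla\phi$ has compact support, then
\begin{align*}
\frac d{dt}\im\int\bar u\,\nabla\phi\cdot\nabla u={}&2\sum_{j,l}\re\int\partial_j\partial_l\phi\,\partial_ju\,\partial_l\bar u\\
&-\frac12\int\Delta^2\phi\,|u|^2-\frac2N\int\Delta\phi\,|u|^{2^*}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
i) The gradient of $G(z)=|z|^2\gamma(\arg z)$ is $G'(z)=(2\gamma+i\gamma')z$. It is Lipschitz, and $C^1$ away from $0$. Let $u_\epsilon$ be a mollification of $u$ in time. Then $u_\epsilon\to u$ in $L^2_{\rm loc}\dot H^1$ and $\partial_tu_\epsilon\to\partial_tu$ in $L^2_{\rm loc}\dot H^{-1}$, while $\zeta G'(u_\epsilon)\wto\zeta G'(u)$ in $L^2_{\rm loc}\dot H^1$. Hence, with $Z=-iG'(u)=(\gamma'-2i\gamma)u$,
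\[
\frac d{dt}\int\zeta G(u)=\re\int\zeta f(u)\bar Z-\nabla u\cdot\nabla(\zeta\bar Z).
\]
Now insert $\nabla Z=e^{i\theta}\big[(\gamma'-2i\gamma)(X+iY)+(\gamma''-2i\gamma')Y\big]$.

ii) For solutions of (CP) this is the usual localized virial identity \cite[Lemma 5.6]{KM}. Let $u$ be a radial weak solution and $F=f(u)$. Let $\eta_\epsilon$ be a mollifier in space, $u_\epsilon=\eta_\epsilon*u$ and $F_\epsilon=\eta_\epsilon*F$. Integration by parts gives the identity for $u_\epsilon$, with the last term replaced by
\[
-\re\int\bar F_\epsilon\,(2\nabla\phi\cdot\nabla u_\epsilon+\Delta\phi\,u_\epsilon).
\]
By \eqref{rad}, $|x||F|\le C|u|/|x|\in L^2$. Moreover $xF_\epsilon=\eta_\epsilon*(xF)+(x\eta_\epsilon)*F$, where $x\eta_\epsilon$ is bounded in $L^{N/(N-1)}$ and $F\in L^{2N/(N+2)}$. By Young's inequality $xF_\epsilon$ is bounded in $L^2$, so it converges weakly to $xF$. Since $|\nabla\phi|\le C|x|$ and $u_\epsilon(t)\to u(t)$ in $\dot H^1$, we can let $\epsilon\to0$. Finally, $\re(\bar F\nabla u)=\frac1{2^*}\nabla|u|^{2^*}$.
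\end{proof}

Taking $\gamma=1$ in i), we obtain
\begin{equation}\label{mass}
\Big|\frac d{dt}\int\chi_R^2|u|^2\Big|\le CB_R(u).
\end{equation}
The first part of the next lemma is the mass argument of \cite[Proposition 5.3]{KM}.

\begin{lemma}\label{vanish}
\begin{enumerate}[i)]
\item If a weak solution is in $L^2$ at one time, then its $L^2$ norm is constant. In particular, if it vanishes at one time, it vanishes identically.
\item If radial weak solutions $u_n$ converge to $0$ on a compact interval $I$, then $\int_IB_1(u_n)\,dt\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), integrate \eqref{mass} and let $R\to\infty$, using dominated convergence.

For ii), take a smooth non-decreasing $\psi$ that is zero on $[0,\frac12]$, is constant on $[3,\infty)$, and has $\psi'\ge1$ on $[1,2]$. Apply Lemma \ref{ident} ii) with $\phi'(r)=\psi(r)\chi_L(r)$, $L>3$. Then $\phi''\ge1_{[1,2]}-C/L$. Since $u_n\to0$ uniformly on the support of $\nabla\phi$, all terms other than $2\iint\phi''|\nabla u_n|^2$ tend to $0$. So $\limsup_n\int_IB_1(u_n)\le C/L$, and $L$ is arbitrary.
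\end{proof}

\section{Some monotonicity estimates}

To each sector $\Gamma$, with angles $[\theta_1,\theta_2]$, we attach the function $d(z)=\operatorname{dist}(z,\Gamma)$ and a $2\pi$-periodic $\gamma\in C^2$ with $\gamma'=1$ on $[\theta_1,\theta_2]$. If $\Gamma$ is not a quadrant, any such $\gamma$ will do. For $\Gamma_0$ we take
\begin{equation}\label{gamma}
\gamma'(\theta)=\begin{cases}1,&0\le\theta\le\pi/2,\\-\cos2\theta,&\pi/2\le\theta\le\pi,\\-1,&\pi\le\theta\le3\pi/2,\\\cos2\theta,&3\pi/2\le\theta\le2\pi,\end{cases}
\end{equation}
and for $\Gamma_\alpha$ we take its translate. The function \eqref{gamma} is $C^1$ and has mean zero, so $\gamma$ is $C^2$ and periodic.

\begin{lemma}\label{square}
Let $u\in\dot H^1$ and
\[
\mathcal D=(1-\gamma')|X|^2+(1+\gamma')|Y|^2-\gamma''X\cdot Y-(1-\gamma')|u|^{2^*}.
\]
If $\Gamma$ is a quadrant, then almost everywhere
\begin{equation}\label{sq}
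\tfrac12\mathcal D=1_\Gamma(u)|Y|^2+|\nabla (d(u))|^2-|u|^{p-1}d(u)^2 .
\end{equation}
For any sector, \eqref{sq} holds a.e.\ on $\{u\in\Gamma\}$.
\end{lemma}

\begin{proof}
On $\{u\in\Gamma\}$ we have $\mathcal D=2|Y|^2$ and $d(u)=0$. Now let $\Gamma=\Gamma_0$. In the second quadrant $d(u)=|\re u|$, $1-\gamma'=2\cos^2\theta$, $1+\gamma'=2\sin^2\theta$ and $\gamma''=4\sin\theta\cos\theta$. Therefore
\[
\tfrac12\mathcal D=|X\cos\theta-Y\sin\theta|^2-|u|^{2^*}\cos^2\theta=|\nabla\re u|^2-|u|^{p-1}(\re u)^2 .
\]
In the third quadrant $d(u)=|u|$ and $\frac12\mathcal D=|X|^2-|u|^{2^*}$. In the fourth $d(u)=|\im u|$ and
\[
\tfrac12\mathcal D=|X\sin\theta+Y\cos\theta|^2-|u|^{2^*}\sin^2\theta=|\nabla\im u|^2-|u|^{p-1}(\im u)^2 .\qedhere
\]
\end{proof}

Define
\begin{align*}
V_R(u)&=\int\chi_R^2\Big(\frac12\im(\bar u\,x\cdot\nabla u)+|u|^2\gamma(\theta)\Big),\\
D_R(u)&=\int_{|x|\le R}1_\Gamma(u)|Y|^2+\frac{d(u)^2}{|x|^2}.
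\end{align*}
By scaling, $D_R(u)=D_1(u^{(R)})$ and
\begin{equation}\label{Vbound}
|V_R(u)|\le CR^2\|u^{(R)}\|_{L^2(|x|\le2)} .
\end{equation}

\begin{proposition}[Monotonicity]\label{mono}
Let $u$ be a radial weak solution, or a solution of {\rm(CP)}, on $I$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\Gamma$ is a quadrant, $0<\delta<1$, and for all $t\in I$
\[
\int_{\{|x|\le2R,\ u(t)\notin\Gamma\}}|u(t)|^{2^*}\le(1-\delta)\int W^{2^*};
\]
\item $u\in\Gamma$ on $I\times\{|x|\le2R\}$.
\end{enumerate}
Then, with $c,C>0$ independent of $R$,
\[
\frac d{dt}V_R(u)\ge c\,D_R(u)-CB_R(u)\qquad\text{on }I.
\]
\end{proposition}

\begin{proof}
Add the two identities of Lemma \ref{ident}, with $\zeta=\chi_R^2$ and $\nabla\phi=\frac12\chi_R^2x$. On $|x|\le R$ the second has integrand $|X|^2+|Y|^2-|u|^{2^*}$. Hence
\[
\frac d{dt}V_R=\int\chi_R^2\,\mathcal D+O(B_R).
\]
Put $g=\chi_R\,d(u)$. Since $d(u)\le|u|$ and $|\nabla(d(u))|\le|\nabla u|$, Lemma \ref{square} gives
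\[
\frac12\frac d{dt}V_R\ge\int\chi_R^21_\Gamma(u)|Y|^2+\int\big(|\nabla g|^2-|u|^{p-1}g^2\big)-CB_R .
\]
In case (b), $g=0$. In case (a) we use the sharp Sobolev inequality of Aubin \cite{A} and Talenti \cite{Ta}, namely $\|g\|_{2^*}^2\le(\int W^{2^*})^{-2/N}\|\nabla g\|_2^2$. Together with H\"older's inequality it yields
\[
\int|u|^{p-1}g^2\le\Big(\int_{\{g\ne0\}}|u|^{2^*}\Big)^{2/N}\|g\|_{2^*}^2\le(1-\delta)^{2/N}\|\nabla g\|_2^2 .
\]
Hardy's inequality for $g$ finishes the proof.
\end{proof}

\begin{lemma}\label{closure}
Let weak solutions $u_n$ converge to $U$ on $\RR$, with $\int_{-L}^LD_L(u_n)\,dt\to0$ for every $L$. Assume that the $u_n$ are radial, or that $\Gamma$ is a quadrant. Then $U$ has values in $\Gamma$, is independent of time, and is $0$ or a ground state.
\end{lemma}

\begin{proof}
We may assume that $u_n\to U$ a.e. By Fatou's lemma $d(U)=0$.

The hypothesis gives $1_\Gamma(u_n)\im(\bar u_n\nabla u_n)\to0$ in $L^1_{\rm loc}$. On the set where $U$ lies in the interior of $\Gamma$, we have $1_\Gamma(u_n)u_n\to U$ in $L^2_{\rm loc}$. So $\im(\bar U\nabla U)=0$ a.e.\ on that set. On the set where $U$ lies on a given line $e^{i\theta_0}\RR$, we have $\nabla\im(e^{-i\theta_0}U)=0$ a.e., and the same conclusion follows. Thus $Y=0$ for $U$. By Lemma \ref{ident} i) with $\gamma=1$, the modulus $Q=|U|$ is independent of time. Assume $Q\not\equiv0$.

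\underline{Case 1}: $U$ is radial. On each component of $\{r>0:Q(r)>0\}$ we have $U=e^{i\theta(t)}Q(r)$, with $\theta$ continuous. The equation reads $\theta'(t)Q=\Delta Q+Q^p$, so $\theta'$ is constant. It is zero because $U\in\Gamma$. Hence $U$ is stationary.

Now $w(y)=e^{ky}U(e^y)$ belongs to $H^1(\RR)$ and solves $w''-k^2w+f(w)=0$. The first integrals $\im(\bar ww')$ and $|w'|^2-k^2|w|^2+\frac2{2^*}|w|^{2^*}$ are integrable in $y$, so they vanish. At a maximum of $|w|$ this forces $w'=0$ and determines $|w|$. By uniqueness for the ODE, $U=e^{i\theta}W_\lambda$.

\underline{Case 2}: $\Gamma$ is a quadrant, say $\Gamma_0$. Let $U_*$ be a weak limit point of $\frac1T\int_0^TU\,dt$ as $T\to\infty$. Then $\Delta U_*+Q^{p-1}U_*=0$. The function $g=\re U_*+\im U_*$ satisfies $Q\le g\le\sqrt2Q$ and is superharmonic. So $g$, and hence $Q$, has a positive lower bound on each ball.

Therefore $U(t)/Q\in H^1_{\rm loc}$, and its gradient $ie^{i\theta}Y/Q$ vanishes. It follows that $U(t)=e^{i\theta(t)}Q$ and that $U_*$ is a non-zero multiple of $Q$. Thus $\Delta Q+Q^p=0$, and so $\partial_tU=0$. Positive $\dot H^1$ solutions of this equation are smooth \cite{Tr} and have the form $W_\lambda(x-x_0)$ \cite{CGS}.
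\end{proof}

\section{Radiation and compactness of the bubbles}

This section does not use any assumption on the phase. All functions are radial, except for the test functions $h$ in Lemma \ref{hidden}.

Fix real $\psi_0,\psi_1,\psi_2\in C_0^\infty(0,\infty)$, each equal to $1$ on the support of the preceding one, with $\sum_K\psi_0(|\xi|^2/K^2)=1$. Here $K$ runs over $2^{\mathbb Z}$. Let $P_K$ and $\widetilde P_K$ have symbols $\psi_0(|\xi|^2/K^2)$ and $\psi_2(|\xi|^2/K^2)$. Let $1=\sum_l\zeta_l$ be a smooth dyadic partition of unity, with $\zeta_l$ supported in $A_l$. Let $\mathcal S_0$ be the set of radial $\varphi$ with $\hat\varphi\in C_0^\infty(\RR^N\setminus\{0\})$. Put
\[
\kappa_K(t)=K^2\jb{K^2t}^{-7/4},\qquad m_\sigma(y)=\begin{cases}y^k,&y\le1,\\y^{\sigma-1/4},&y\ge1.\end{cases}
\]

\begin{lemma}[Incoming and outgoing waves]\label{inout}
We can write $P_K=\Pi_K^++\Pi_K^-$, with $\Pi_K^\pm=\widetilde P_K\Pi_K^\pm\widetilde P_K$ and $\|\Pi_K^\pm g\|_2\le C\|P_Kg\|_2$, so that the following holds for $g\in\dot H^1$.
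\begin{enumerate}[i)]
\item $\|\Pi_K^\pm e^{-it\Delta}g\|_2\to0$ as $t\to\pm\infty$.
\item For $\sigma\ge0$ and $\pm t\ge0$,
\[
K\big\|\jb{Kx}^\sigma\Pi_K^\pm e^{-it\Delta}(\zeta_lf(g))\big\|_2\le C_\sigma\,\kappa_K(t)\,m_\sigma(K2^l)\,\omega_l(g).
\]
\item For $\varphi\in\mathcal S_0$, $\big|\int f(g)\,\overline{e^{it\Delta}\varphi}\big|\le C_\varphi\jb t^{-7/4}$, uniformly for $g$ in bounded sets.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, take $K=1$. Write $\hat g(\xi)=g^\sharp(|\xi|^2)$. For a function $\phi$ on $\RR$, let $\mathcal F\phi(s)=\int e^{-isy}\phi(y)\,dy$. Let $C^+$ and $C^-$ be the operators that restrict $\mathcal F\phi$ to $s\le0$ and to $s\ge0$, respectively. Define
\[
(\Pi_1^\pm g)^\sharp=\psi_1\,C^\pm(\psi_0g^\sharp).
\]
The map $g\mapsto\psi_0g^\sharp$ is bounded from $L^2(\jb x^{2\sigma}dx)$ to $H^\sigma(\RR)$. The map sending $\phi$ to the function $g$ with $g^\sharp=\psi_1\phi$ is bounded in the other direction. For integer $\sigma$ both facts follow by a change of variables, and for other $\sigma$ by interpolation.

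The operator $e^{-it\Delta}$ replaces $\mathcal F(\psi_0g^\sharp)(s)$ by $\mathcal F(\psi_0g^\sharp)(s-t)$. When $s$ and $t$ have opposite signs, $|s-t|=|s|+|t|$. This proves i), and also
\[
\|\jb x^\sigma\Pi_1^\pm e^{-it\Delta}F\|_2\le C\jb t^{-7/4}\|\jb x^{\sigma+7/4}\widetilde P_1F\|_2,\qquad\pm t\ge0 .
\]

Let $F_l=\zeta_lf(g)$. Since $k(p-1)=2$, we have $\|F_l\|_1\le C2^{kl}\omega_l$ and $\|\nabla F_l\|_2\le C2^{-2l}\omega_l$. The operators $\widetilde P_1$ and $\widetilde P_1\Delta^{-1}\nabla$ have Schwartz kernels. Using the first bound for $l\le0$ and the second for $l>0$, we get
\[
\|\jb x^{\sigma+7/4}\widetilde P_1F_l\|_2\le Cm_\sigma(2^l)\,\omega_l .
\]
This gives ii). Summing in $l$ with $\sigma=0$ shows that $\jb x^{7/4}\widetilde P_Kf(g)$ is bounded in $L^2$ for each $K$. By non-stationary phase, $\|\jb x^{-7/4}e^{it\Delta}P_K\varphi\|_2\le C\jb t^{-7/4}$, and only finitely many $K$ occur. This gives iii).
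\end{proof}

\begin{defn}
A weak solution $U$ on $\RR$ is \emph{non-radiative} if $e^{-it\Delta}U(t)\wto0$ in $\dot H^1$ both as $t\to+\infty$ and as $t\to-\infty$.
\end{defn}

For the rest of this section $u$ is a radial solution of (CP), bounded on $[0,T_+)$. Let $I_\rho=\{t:\rho\le\tau(t)\le2\rho\}$. Let $\rho_*=0$ if $T_+<\infty$, and $\rho_*=\infty$ otherwise. For $g\in\dot H^1$,
\begin{equation}\label{free}
(e^{it_n\Delta}g)^{(\lambda_n)}\wto0\quad\text{if $t_n\to\infty$, or if $t_n$ is bounded and $\lambda_n\to0$}.
\end{equation}
In the first case this holds because $\|e^{it\Delta}g\|_{2^*}\to0$.

\begin{lemma}\label{radiation}
As $t\to T_+$, $e^{-it\Delta}u(t)$ has a weak limit $u_+$. Let $v(t)=u(t)-e^{it\Delta}u_+$.
\begin{enumerate}[i)]
\item $E(v(t))$ has a limit $E_*$ as $t\to T_+$.
\item If $t_n\to T_+$ and $\inf_n\lambda_n^2/\tau(t_n)>0$, then $v(t_n)^{(\lambda_n)}\wto0$.
\item With $R=\sqrt\rho/2$, as $\rho\to\rho_*$,
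\[
\sup_{t\in I_\rho}\|u(t)^{(R)}\|_{L^2(|x|\le2)}\to0,\qquad\frac1\rho\int_{I_\rho}B_R(u)\,dt\to0 .
\]
\item Every limit solution of $u$ is non-radiative.
\end{enumerate}
\end{lemma}

\begin{proof}
The weak limit exists by Duhamel's formula and Lemma \ref{inout} iii). If $T_+<\infty$, we extend $u$ to a weak solution on $[0,T_+]$ by setting $u(T_+)=e^{iT_+\Delta}u_+$.

We have $\|\nabla u\|_2^2=\|\nabla v\|_2^2+\|\nabla u_+\|_2^2+o(1)$. If $T_+=\infty$, then $\|u-v\|_{2^*}\to0$. If $T_+<\infty$, the Brezis--Lieb lemma \cite{BL} gives $\int|u|^{2^*}=\int|v|^{2^*}+\int|u(T_+)|^{2^*}+o(1)$. So i) follows from conservation of energy.

Let $t_*=T_+$ if $T_+<\infty$, and $t_*=0$ otherwise, so that $\tau(t)=|t-t_*|$. As $R\to\rho_*$, the weak solutions $t\mapsto u(t_*+R^2t)^{(R)}$ tend weakly to $0$ at $t=0$. By Lemmas \ref{comp} and \ref{vanish} i), they converge to $0$ on the relevant half-line. With Lemma \ref{vanish} ii) this proves iii). With \eqref{free} it proves ii) when $\lambda_n^2/\tau(t_n)$ is bounded.

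Next, with $g=u_0-u_+$, we have in the weak sense
\begin{equation}\label{duh}
v(t)=e^{it\Delta}g+i\int_0^te^{i(t-s)\Delta}f(u)\,ds=-i\int_t^{T_+}e^{i(t-s)\Delta}f(u)\,ds .
\end{equation}
The integral between $t$ and $t_*$ has $\dot H^{-1}$ norm at most $C\tau(t)$. After rescaling by $\lambda_n$ this becomes $C\tau(t_n)/\lambda_n^2$. Together with \eqref{free}, this proves ii) when $\lambda_n^2/\tau(t_n)\to\infty$. The general case follows by passing to subsequences.

Finally, let $u_n\to U$ be as in \eqref{zoom} and let $\varphi\in\mathcal S_0$. At the two ends of its time interval, $e^{-it\Delta}u_n(t)$ has the weak limits $(e^{it_n\Delta}u_0)^{(\lambda_n)}$ and $(e^{it_n\Delta}u_+)^{(\lambda_n)}$. Both tend weakly to $0$ by \eqref{free}. Integrating Lemma \ref{inout} iii) from $t$ to either end, we get $|\int U(t)\overline{e^{it\Delta}\varphi}|\le C\jb t^{-3/4}$. This proves iv).
\end{proof}

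Call a sequence $t_n\to T_+$ \emph{quiet} if every limit solution obtained in \eqref{zoom} along a subsequence of it is $0$ or a ground state.

\begin{lemma}\label{bubbles}
Let $t_n$ be quiet. Along a subsequence, for some $J\ge0$,
\[
v(t_n)=\sum_{j=1}^Je^{i\theta_j}W_{\lambda_{j,n}}+h_n,\qquad\lambda_{1,n}\ll\dots\ll\lambda_{J,n}\ll\sqrt{\tau(t_n)},
\]
with $\|h_n\|_{2^*}\to0$. Moreover $\int|v(t_n)|^{2^*}\to J\int W^{2^*}$, and
\begin{equation}\label{pyth}
\begin{gathered}
\int\nabla v(t_n)\cdot\nabla\bar h_n=\|\nabla h_n\|_2^2+o(1),\\ E_*=JE(W)+\tfrac12\|\nabla h_n\|_2^2+o(1).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Start with $h_n=v(t_n)$. Suppose that some bubbles have been subtracted, and that $h_n^{(\lambda_{j,n})}\wto0$ for each of them. If $\sup|x|^k|h_n|\to0$, we stop; then $\|h_n\|_{2^*}\to0$ by \eqref{rad}.

Otherwise, along a subsequence, some rescaling $h_n^{(\lambda_n)}$ has a non-zero weak limit. Necessarily $|\log(\lambda_n/\lambda_{j,n})|\to\infty$ for each earlier $j$, so this is also the weak limit of $v(t_n)^{(\lambda_n)}$. By Lemma \ref{radiation} ii), $\lambda_n^2\ll\tau(t_n)$. By \eqref{free}, the limit is $U(0)$ for a limit solution $U$, hence it is a ground state.

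Subtracting this bubble lowers $\|\nabla h_n\|_2^2$ by $\|\nabla W\|_2^2+o(1)$, so the process ends. The expansions follow from the separation of the scales and from $h_n^{(\lambda_{j,n})}\wto0$.
\end{proof}

To control $\|\nabla h_n\|_2$, define
\[
\Theta_\nu(t)=\sup\Big\{\Big|\int\nabla v(t)\cdot\nabla\bar h\Big|:\ \|\nabla h\|_2\le1,\ \|h\|_{2^*}\le\nu\Big\}.
\]

\begin{lemma}\label{hidden}
$\displaystyle\lim_{\nu\to0}\ \limsup_{\rho\to\rho_*}\ \frac1\rho\int_{I_\rho}\Theta_\nu(t)\,dt=0$.
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$ and let $t\in I_\rho$. We first treat low frequencies. Use the formula in \eqref{duh} whose integral runs between $t$ and $t_*$. The $\dot H^{-1}$ bound on that integral gives
\[
\Big\|\nabla\sum_{K^2\rho\le\epsilon}P_Kv(t)\Big\|_2\le C\epsilon+o(1),
\]
where $o(1)$ is uniform on $I_\rho$ as $\rho\to\rho_*$.

In the sums below, $K^2\rho>\epsilon$. Apply $\Pi_K^-$ to the first formula in \eqref{duh} and $\Pi_K^+$ to the second. We get $P_Kv(t)=\Pi_K^-e^{it\Delta}g+z_K(t)$, where
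\[
z_K(t)=i\int_0^t\Pi_K^-e^{i(t-s)\Delta}f(u)\,ds-i\int_t^{T_+}\Pi_K^+e^{i(t-s)\Delta}f(u)\,ds .
\]
The terms $\Pi_K^-e^{it\Delta}g$ are almost orthogonal, and their sum is $o(1)$ in $\dot H^1$. If $T_+<\infty$, this is because $K^2>\epsilon/\rho\to\infty$. If $T_+=\infty$, it follows from Lemma \ref{inout} i) and dominated convergence.

Let $Z_K(t)=K\|\jb{Kx}^{1/8}z_K(t)\|_2$. By Lemma \ref{inout} ii), $Z_K\le C\kappa_K*\Omega_K$, where
\[
\Omega_K(s)=1_{[0,T_+)}(s)\sum_lm_{1/8}(K2^l)\,\omega_l(u(s)).
\]
Choose $q\in(1,2)$ with $pq\ge2$. By Young's inequality and \eqref{rad},
\[
\sum_K\Omega_K(s)^q\le C\sum_le_l(u(s))^{pq}\le C .
\]
Jensen's inequality gives $Z_K^q\le C\kappa_K*\Omega_K^q$. Also, for $K^2\rho>\epsilon$,
\[
\int_{I_\rho}\kappa_K(t-s)\,dt\le C_\epsilon\jb{\operatorname{dist}(s,I_\rho)/\rho}^{-7/4}.
\]
The right side does not depend on $K$. Therefore $\frac1\rho\int_{I_\rho}\sum_KZ_K^q\,dt\le C_\epsilon$.

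Now let $h$ be as in the definition of $\Theta_\nu$, and put $H_K=K^{-1}\|\jb{Kx}^{-1/8}\Delta\widetilde P_Kh\|_2$. Then
\[
\Big|\int\nabla z_K\cdot\nabla\bar h\Big|\le Z_KH_K,\qquad\sum_KH_K^2\le C .
\]
Splitting at $K|x|=L$ gives $H_K\le C(L\nu+L^{-1/8})$, so $H_K\le C\nu^{1/9}$. Since the dual exponent $q'$ exceeds $2$, we have $\|H\|_{\ell^{q'}}\le C\nu^b$ for some $b>0$. Altogether,
\[
\limsup_{\rho\to\rho_*}\frac1\rho\int_{I_\rho}\Theta_\nu\,dt\le C\epsilon+C_\epsilon\nu^b .
\]
Let $\nu\to0$, and then $\epsilon\to0$.
\end{proof}

With $\lambda_{J+1}=\sqrt{\tau(t)}$, set
\[
\mathbf d_J(t)=\inf_{\theta_j,\lambda_j}\Big\{\Big\|v(t)-\sum_{j=1}^Je^{i\theta_j}W_{\lambda_j}\Big\|_{\dot H^1}+\sum_{j=1}^J\frac{\lambda_j}{\lambda_{j+1}}\Big\}.
\]
This function is bounded, and \eqref{res} holds along any set of times on which it tends to $0$.

\begin{proposition}\label{quant}
Let $\rho_n\to\rho_*$. Assume that for each $\epsilon>0$ there are measurable sets $G_n\subset I_{\rho_n}$, with $|I_{\rho_n}\setminus G_n|\le\epsilon\rho_n$ for large $n$, such that every sequence $t_n\in G_n$ is quiet. Then $E_*=JE(W)$ for an integer $J\ge0$, and
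\[
\frac1{\rho_n}\int_{I_{\rho_n}}\mathbf d_J\,dt\to0 .
\]
\end{proposition}

\begin{proof}
Let $\epsilon$ be small. By Lemma \ref{hidden} there is $\nu>0$ such that, for large $n$, the set $\{t\in I_{\rho_n}:\Theta_\nu(t)>\epsilon\}$ has measure at most $\epsilon\rho_n$. Remove it from $G_n$.

Take $t_n\in G_n$ along any subsequence, and apply Lemma \ref{bubbles}. Let $J'$ be the number of bubbles. The first relation in \eqref{pyth} gives $\limsup\|\nabla h_n\|_2\le\epsilon$. The second then gives $|E_*-J'E(W)|\le\epsilon^2$. As $\epsilon$ is arbitrary, $E_*=JE(W)$ for some integer $J\ge0$.

Once $\epsilon^2<E(W)$ we must have $J'=J$, and \eqref{pyth} gives $\|\nabla h_n\|_2\to0$. Hence $\sup_{G_n}\mathbf d_J\to0$. Since $|I_{\rho_n}\setminus G_n|\le2\epsilon\rho_n$, the result follows.
\end{proof}

\section{Rigidity Theorem}

The main result of this section is the following.

\begin{theorem}\label{rigid}
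Let $N\ge5$. A radial weak solution on $\RR$ that is non-radiative and confined is $0$ or a ground state.
\end{theorem}

We do not assume compactness, conservation of energy, or regularity at the origin. The first step does not use confinement.

\begin{proposition}\label{decay}
Let $N\ge5$ and let $U$ be a radial non-radiative weak solution. Then there is a constant $C$, depending on $U$, such that
\[
e_j(U(t))\le C\,2^{-(k-1/4)j}\qquad\text{for all }t\in\RR,\ j\ge0 .
\]
\end{proposition}

\begin{proof}
Write $e_j(t)$ and $\omega_j(t)$ for the quantities attached to $U(t)$.

\underline{Step 1}: a recursion. Since $U$ is non-radiative,
\[
P_KU(t)=i\int_{-\infty}^t\Pi_K^-e^{i(t-s)\Delta}f(U)\,ds-i\int_t^\infty\Pi_K^+e^{i(t-s)\Delta}f(U)\,ds .
\]
Let $n_\sigma(a)=a^k$ for $a\le1$, and $n_\sigma(a)=a^{-\sigma}$ for $a\ge1$. If $g=\widetilde P_Kg$, then
\[
e_j(g)\le Cn_\sigma(K2^j)\,K\|\jb{Kx}^\sigma g\|_2 .
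\]
For $K2^j\le1$ this is Bernstein's inequality. For $K2^j\ge1$ it follows from the boundedness of $\widetilde P_K$ and $K^{-1}\nabla\widetilde P_K$ in the weighted space. Splitting $f(U)=\sum_l\zeta_lf(U)$ and using Lemma \ref{inout} ii), we obtain
\begin{equation}\label{rec}
e_j\le(\mathcal T\omega)_j:=C\sum_{l,K}n_\sigma(K2^j)\,m_\sigma(K2^l)\,\kappa_K*\omega_l .
\end{equation}
Here we choose $\sigma=0$ in the terms with $l\ge j$, and $\sigma=k+1$ in the others.

\underline{Step 2}: a barrier. For $\delta\in(0,1)$ and $\ell_0\ge0$, let $\mu_j(t)=(2^{-j}\ell(t)+\delta)^\beta$, where either
\[
\text{(I)}\ \ \beta=\tfrac54,\ \ \ell(t)=\ell_0+\delta|t|^{1/2},\qquad\text{or}\qquad\text{(II)}\ \ \beta=k-\tfrac14,\ \ \ell(t)=\ell_0 .
\]
In both cases $\beta<k$; in case (I) this is where $N\ge5$ is needed. We claim that $\mathcal T\mu\le C_0\mu$, with $C_0$ depending only on $N$.

Put $a=K2^j$ and $y=K2^l$. In case (I), $\ell(s)\le\ell(t)+\delta|t-s|^{1/2}$ and $\int\kappa_K(s)|s|^{5/8}ds=CK^{-5/4}$. So in both cases
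\[
\kappa_K*\mu_l\le C\max(1,a/y,1/y)^\beta\,\mu_j .
\]
It remains to sum over dyadic $a$ and $y$. The terms with $y\ge a$ contribute at most a constant times
\[
\sum_{y\le1}y^{2k-\beta}+\sum_{y>1}y^{-1/4}\log(2y).
\]
The terms with $y<a\le1$ contribute $\sum a^ky^{k-\beta}$. Those with $y<a$ and $a>1$ contribute
\[
\sum_{a>1}a^{\beta-k-1}\Big(\sum_{y\le1}y^{k-\beta}+\sum_{1<y<a}y^{k+3/4-\beta}\Big)\le C\sum_{a>1}a^{-1/4}.
\]
All these sums are finite, which proves the claim.

Fix $\eta>0$ with $C_0\eta^{p-1}\le\frac12$. Let $\Lambda(t)$ be the largest $r$ with $r^k|U(t,r)|\ge\eta$, and let $\Lambda(t)=0$ if there is none.

Suppose that $\Lambda\le\ell$ on $\RR$. If $2^{l-1}>\Lambda(t)$, then $\omega_l(t)\le\eta^{p-1}e_l(t)$. Otherwise $\omega_l(t)\le C\le C'\mu_l(t)$. The number $S=\sup_{j,t}e_j(t)/\mu_j(t)$ is finite because $\delta>0$, and \eqref{rec} gives $S\le\frac12S+C$. Thus
\begin{equation}\label{barrier}
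\Lambda\le\ell\ \text{ on }\RR\quad\Longrightarrow\quad e_j(t)\le C\mu_j(t)\ \text{ for all }j,t,
\end{equation}
with $C$ independent of $\delta$ and $\ell_0$.

\underline{Step 3}: $\Lambda$ is bounded. For each $\delta$, the number $\ell_0=\sup_t(\Lambda(t)-\delta|t|^{1/2})$ is finite. If not, there are $t_n$ with $r_n=\Lambda(t_n)\ge n+\delta|t_n|^{1/2}$. By Lemmas \ref{comp} and \ref{vanish} i), $U(r_n^2t)^{(r_n)}$ converges to $0$, locally uniformly away from $x=0$. But its modulus is $\eta$ at $|x|=1$, $t=t_n/r_n^2$, and these times are bounded.

Suppose that $\Lambda$ is unbounded. Then $\ell_0\to\infty$ as $\delta\to0$. Take $\ell$ as in (I), so that $\Lambda\le\ell$. Choose $t_\delta$ with $\Lambda(t_\delta)\ge\frac12\ell(t_\delta)$. Put $\ell_1=\ell(t_\delta)\ge\ell_0$ and $R=\ell_1/\delta$. Then $|t_\delta|\le R^2$, and \eqref{barrier} gives
\begin{equation}\label{local}
e_j(t)\le C(2^{-j}\ell_1)^{5/4}\qquad\text{for }|t|\le|t_\delta|,\ 2^j\le4R .
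\end{equation}
Consider $M_R(t)=\int\chi_R^2|U(t)|^2$. By \eqref{mass} and \eqref{local},
\[
|M_R(t_\delta)-M_R(0)|\le CR^2\delta^{5/2}=C\delta^{1/2}\ell_1^2 .
\]
The function $U(t_\delta)^{(\Lambda(t_\delta))}$ has modulus $\eta$ at $|x|=1$. By equicontinuity, $M_R(t_\delta)\ge c\,\ell_1^2$ with $c>0$ independent of $\delta$. On the other hand, for every $L\ge1$, \eqref{local} gives
\[
\ell_1^{-2}M_R(0)\le C\sum_{2^j\le L\ell_1}(2^j/\ell_1)^2e_j(0)^2+CL^{-1/2}.
\]
The sum tends to $0$ as $\ell_1\to\infty$, because $e_j(0)\to0$ as $j\to\infty$. So $M_R(0)=o(\ell_1^2)$, and we have a contradiction for small $\delta$.

Finally, apply \eqref{barrier} in case (II) with $\ell_0=\sup\Lambda$, and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Proposition \ref{decay} and \eqref{rad}, uniformly in $t$ and for $R\ge1$,
\begin{equation}\label{tight}
B_R(U)+\int_{|x|\ge R}\big(|U|^2+|x||U||\nabla U|\big)\le CR^{-1/2},
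\end{equation}
\begin{equation}\label{dom}
|f(U)|\le C\min(|x|^{-k-2},|x|^{-N-1})\in L^1(\RR^N).
\end{equation}
The mass $M=\int|U|^2$ is finite and constant, and we may assume that $M>0$.

Let $\Gamma$ be the sector given by confinement, with angles $[\theta_1,\theta_2]$. By \eqref{tight}, $V(t)=\lim_{R\to\infty}V_R(U(t))$ exists and is bounded. Proposition \ref{mono} gives, for all $L$ and all $t<t'$,
\begin{equation}\label{lyap}
V(t')-V(t)\ge c\int_t^{t'}D_L(U)\,ds .
\end{equation}
So $V$ has limits $V_\pm$ at $\pm\infty$, and $\int_\RR D_L(U)\,ds<\infty$.

Let $t_n\to+\infty$. By Lemma \ref{closure}, a subsequence of $U(t_n+\cdot)$ converges to $0$ or to $e^{i\theta}W_\lambda$, with $\theta\in[\theta_1,\theta_2]$. By \eqref{tight}, both the mass and $V$ pass to the limit. Hence the limit is not $0$, and
\[
\lambda^2\|W\|_2^2=M,\qquad\gamma(\theta)M=V_+ .
\]
Since $\gamma'=1$ on $[\theta_1,\theta_2]$, these relations determine $\lambda$ and $\theta$. The same argument applies at $-\infty$. Therefore $U(t)\to e^{i\theta_\pm}W_\lambda$ pointwise as $t\to\pm\infty$, with $V_\pm=\gamma(\theta_\pm)M$.

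We now show that a change of phase would produce radiation at low frequency. Take $\varphi\in\mathcal S_0$ with $\varphi(0)=1$, and let $\Phi(s)=\partial_se^{is\Delta}\varphi$. For each $L$, the function $\Phi(t/L^2,x/L)$ is a free wave with data in $\mathcal S_0$. Since $U$ is non-radiative, Duhamel's formula gives
\[
\iint f(U)(L^2s,x)\,\overline{\Phi(s,x/L)}\,dx\,ds=0 .
\]
We have $|\Phi|\le C\jb s^{-N/2}$, and
\[
\int_{-\infty}^0\Phi(s,0)\,ds=1,\qquad\int_0^\infty\Phi(s,0)\,ds=-1 .
\]
Let $L\to\infty$. By \eqref{dom} and dominated convergence,
\[
(e^{i\theta_-}-e^{i\theta_+})\int W_\lambda^p=0 .
\]
Thus $V_+=V_-$. By \eqref{lyap}, $D_L(U)=0$ for a.e.\ $t$ and every $L$. Lemma \ref{closure}, with $u_n=U$, shows that $U$ is a ground state.
\end{proof}

\begin{corollary}\label{corA}
Theorem \ref{thm2} holds, and so does Theorem \ref{thm1} for $N\ge5$.
\end{corollary}

\begin{proof}
Assume that all limit solutions are confined. By Lemma \ref{radiation} iv) and Theorem \ref{rigid}, every sequence $t_n\to T_+$ is quiet. By Proposition \ref{quant}, $E_*=JE(W)$, and $\mathbf d_J\to0$ along some sequence of times.

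By Lemma \ref{bubbles}, all limit points of the continuous function $\int|v(t)|^{2^*}$ are integer multiples of $\int W^{2^*}$. So this function converges, and its limit is $J\int W^{2^*}$. Thus Lemma \ref{bubbles} yields exactly $J$ bubbles along every sequence, and \eqref{pyth} gives $\|\nabla h_n\|_2\to0$. Hence $\mathbf d_J(t)\to0$, which is \eqref{res}.

Conversely, assume \eqref{res} and let $U$ be a limit solution. By \eqref{free} and the separation of scales, each $U(t)$ is $0$ or a ground state. The equation then gives $\partial_tU=0$. So $U$ has values in a ray, and it is confined.

Finally, assume \eqref{hyp}, and let $u_n\to U$ be as in \eqref{zoom}. Since $\lambda_n^2\ll\tau(t_n)$, along a subsequence $e^{i\alpha(t_n+\lambda_n^2t)}$ converges to a constant $e^{i\alpha_0}$, locally uniformly in $t$. The complement of $\Gamma_{\alpha_0}$ is open, so Fatou's lemma shows that $U$ satisfies (a).
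\end{proof}

In low dimensions we apply the monotonicity formula to $u$ itself.

\begin{corollary}\label{corB}
Let $N\ge3$ and let $u$ satisfy the assumptions of Theorem \ref{thm1}. Then $E_*=JE(W)$ for an integer $J\ge0$, and $\frac1\rho\int_{I_\rho}\mathbf d_J\,dt\to0$ as $\rho\to\rho_*$. In particular, Theorem \ref{thm1} holds for $N=3,4$.
\end{corollary}

\begin{proof}
Let $\tilde u=e^{-i\alpha(t)}u$, $\Gamma=\Gamma_0$ and $R=\sqrt\rho/2$. Then
\[
\partial_t\tilde u=i(\Delta\tilde u+f(\tilde u)-\alpha'\tilde u).
\]
The extra term does not change Lemma \ref{ident} ii), and it adds $-\alpha'\int\zeta\gamma'|u|^2$ in i). So, for $\rho$ near $\rho_*$, the proof of Proposition \ref{mono} gives
\[
\frac d{dt}V_R(\tilde u)\ge c\,D_R(\tilde u)-CB_R(u)-C\|u^{(R)}\|_{L^2(|x|\le2)}^2\qquad\text{on }I_\rho .
\]
By \eqref{Vbound} and Lemma \ref{radiation} iii),
\begin{equation}\label{avg}
\frac1\rho\int_{I_\rho}D_R(\tilde u)\,dt\to0\qquad\text{as }\rho\to\rho_* .
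\end{equation}

Fix $\rho_n\to\rho_*$ and $\epsilon>0$, and write $R_n=\sqrt{\rho_n}/2$. Choose positive $\epsilon_n\to0$ so that the average in \eqref{avg} is at most $\epsilon_n^2$ when $\rho=\rho_n$. Let $G_n$ be the set of $t\in I_{\rho_n}$, at distance at least $\epsilon\rho_n/4$ from the endpoints, at which the Hardy--Littlewood maximal function of $1_{I_{\rho_n}}D_{R_n}(\tilde u)$ is at most $\epsilon_n$. By the weak type inequality,
\[
|I_{\rho_n}\setminus G_n|\le(\epsilon/2+C\epsilon_n)\rho_n .
\]

Let $t_n\in G_n$ and $\lambda_n^2\ll\rho_n$. Let $\tilde u_n$ be the rescaling \eqref{zoom} of $\tilde u$. For each $L$ and large $n$,
\[
\int_{-L}^LD_L(\tilde u_n)\,dt\le2L\epsilon_n .
\]
If $u_n\to U$, then along a subsequence $\tilde u_n$ converges to the weak solution $e^{-i\alpha_0}U$, for a constant $\alpha_0$. The proof of Lemma \ref{closure} uses only this convergence and the equation for the limit. Hence $U$ is $0$ or a ground state. So $t_n$ is quiet, and Proposition \ref{quant} applies.

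For the last assertion, discard from each $I_\rho$ with $\rho$ dyadic the times at which $\mathbf d_J$ exceeds the square root of its mean. The discarded set has density zero, and $\mathbf d_J\to0$ on its complement.
\end{proof}

Radial symmetry plays no part in the monotonicity formula. This leads to the following extension of \cite[Theorem 5.1]{KM}.

\begin{corollary}\label{corC}
Let $N\ge3$ and let $u\not\equiv0$ be a solution of {\rm(CP)}, not necessarily radial. Assume that, for some $\lambda(t)>0$, the set $\{u(t)^{(\lambda(t))}:0\le t<T_+\}$ has compact closure $\mathcal K$ in $\dot H^1$. Assume also that, for some $\alpha\in\RR$,
\[
\sup_{0\le t<T_+}\int_{\{u(t)\notin\Gamma_\alpha\}}|u(t)|^{2^*}<\int W^{2^*}.
\]
Then $T_+=\infty$, $\mathcal K$ contains a ground state, and $E(u)=E(W)$.
\end{corollary}

\begin{proof}
First, $0\notin\mathcal K$. Otherwise $E(u)=0$, while small non-zero functions have positive energy.

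If $T_+<\infty$, local existence on $\mathcal K$ gives $\lambda(t)^2\le C(T_+-t)$. Then $u(t)\wto0$ as $t\to T_+$, which contradicts Lemma \ref{vanish} i). So $T_+=\infty$.

Next, $\lambda(t)^2/t\to0$. If not, there are $t_n\to\infty$ with $t_n/\lambda_n^2\to s<\infty$, where $\lambda_n=\lambda(t_n)$. A limit of $u(\lambda_n^2t)^{(\lambda_n)}$ then vanishes at $t=0$ and lies in $\mathcal K$ at $t=s$. This again contradicts Lemma \ref{vanish} i).

With $R=\sqrt\rho/2$, compactness now shows that $B_R(u)$ and $\|u^{(R)}\|_{L^2(|x|\le2)}$ tend to $0$ uniformly on $I_\rho$ as $\rho\to\infty$. Proposition \ref{mono} gives \eqref{avg}. Choose $t_n\in G_n$ as in the previous proof, and rescale with $\lambda_n=\lambda(t_n)$. The limit $U$ has $U(0)\in\mathcal K$, and it is a ground state by Lemma \ref{closure}. Since the energy is constant on $\mathcal K$, we get $E(u)=E(W)$.
\end{proof}

\begin{remark}
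Let $N\ge5$ and suppose that \eqref{res} fails for a bounded radial solution. By Theorem \ref{thm2}, Lemma \ref{radiation} and Proposition \ref{decay}, there is then a radial non-radiative weak solution of finite mass, uniformly localized in space, which is not confined. We do not know how to exclude it. Formally, for a nowhere vanishing solution $e^{i\omega t}U(t,x)$, with $|U|$ and $\arg U$ periodic in time, \eqref{formal} says that $\omega\int|U|^2$ is twice the time average of $\int|U|^2|\nabla\theta|^2$. This rules out non-stationary examples with $\omega\le0$, but not those with $\omega>0$.
\end{remark}

\end{document}
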